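\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}

\title[Homogenization across an interface]{Homogenization across an interface:
a short proof in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hairer and Manson showed that a one-dimensional diffusion whose drift is
periodic and centred on each side of a bounded interface converges, under
diffusive scaling, to a piecewise linear image of skew Brownian motion. We give
a short proof of their theorem that needs no tightness argument, no uniqueness
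theorem for the limit and no local times.

The diffusion and its limit are built from the same Brownian motion by changes
of space and time, and one application of It\^o's formula compares the two
clocks. The argument is quantitative: at scale $\eps$, the two paths agree up to
errors of order $\eps$ in both space and time.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ solve the one-dimensional equation
\[
dX(t) = b(X(t))\,dt + dB(t)\;,
\]
with $B$ a standard Brownian motion and $b$ smooth, and set
$X^\eps(t) = \eps X(t/\eps^2)$. When $b$ is periodic with mean zero, $X^\eps$
converges in law to a constant multiple of Brownian motion \cite{BLP,PS}. Hairer
and Manson \cite{HM} studied drifts made of two such periodic pieces, joined in
an arbitrary way across a bounded interface. The limit then has a different
diffusivity on each half-line, as well as a bias at the origin. The purpose of
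this article is to prove their theorem with as little machinery as possible.

Here is why a short proof can be expected. Put $V(x) = \int_0^x b(y)\,dy$. The
generator of $X^\eps$ is $\frac12 \frac{d}{dm_\eps}\frac{d}{ds_\eps}$, where
\begin{equation}\label{e:sm}
s_\eps(x) = \int_0^x e^{-2V(y/\eps)}\,dy\;,\qquad
m_\eps(x) = \int_0^x e^{2V(y/\eps)}\,dy
\end{equation}
are its scale and speed functions. Their derivatives oscillate, but the
functions themselves lie within $\CO(\eps)$ of piecewise linear ones, and this
holds inside the interface just as well as outside. An estimate that sees
$s_\eps$ and $m_\eps$ only through the supremum norm will therefore deal with the
oscillations and with the interface at the same time.

We work under the assumptions of \cite{HM}. There is an $\eta>0$ such that, on
each of the half-lines $(-\infty,-\eta]$ and $[\eta,\infty)$, the drift $b$ has
period $1$ and integrates to zero over a period. Thus $V$ has period $1$ on both
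half-lines, and in particular it is bounded. With $J_+ = [\eta,\eta+1]$ and
$J_- = [-\eta-1,-\eta]$, set
\[
\kappa_\pm = \int_{J_\pm} e^{-2V(x)}\,dx\;,\qquad
\lambda_\pm = \int_{J_\pm} e^{2V(x)}\,dx\;,
\]
and define $C_\pm>0$ and $p \in (0,1)$ by
\begin{equation}\label{e:const}
C_\pm^2 = \frac1{\kappa_\pm\lambda_\pm}\;,\qquad
\frac{\lambda_+}{\lambda_-} = \frac{p\,C_-}{(1-p)\,C_+}\;.
\end{equation}
Skew Brownian motion $B_p$ is the diffusion obtained from Brownian motion by
giving its excursions from $0$ independent signs, positive with probability $p$
\cite{IM,HS,Lej}. Let $B_{C_\pm,p} = G(B_p)$, where $G(z) = C_+z$ for $z \ge 0$
and $G(z) = C_-z$ for $z<0$.

\begin{thm}[Hairer \& Manson]\label{t:main}
Let $X^\eps(0) = x_\eps$, where $x_\eps \to x_0 \in \R$ as $\eps\to0$. Then, for
every $T>0$, the process $X^\eps$ converges in law in $\CC([0,T],\R)$ to
$B_{C_\pm,p}$ started at $x_0$.
\end{thm}

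This covers both a fixed value of $X(0)$ and a fixed value of $X^\eps(0)$.

\begin{remark}
The constants $C_\pm$ are the usual effective diffusion coefficients. Indeed, a
periodic solution to the cell problem $\frac12 g''+bg' = -b$ on $J_\pm$ satisfies
$1+g' = e^{-2V}/\kappa_\pm$. The mean of $(1+g')^2$ under the invariant
probability measure $\lambda_\pm^{-1}e^{2V}dx$ is then
$1/(\kappa_\pm\lambda_\pm)$. This expression also appears in
\cite[Section~3]{HM}.
\end{remark}

\begin{remark}
The proof in \cite{HM} establishes tightness, verifies the hypotheses of an
averaging theorem of Freidlin and Wentzell \cite{FW93}, and shows that the
limiting martingale problem is well posed. Two older methods also apply. Both
start from the martingale $s_\eps(X^\eps)$, an approach which is suggested in
\cite[Remark~1.3]{HM}.

The first, and the closest to ours, is due to Stone \cite{Sto}; see \cite{Cri}
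for a recent account and \cite{FW94} for a general convergence criterion. It
realises all the processes as time changes of one Brownian motion. The clocks are
integrals of local time against the speed measures, and they converge because of
Trotter's theorem that Brownian local time exists and is jointly continuous.

The second is that of Kulinich (see \cite{KKM} and the references there) and of
Khasminskii and Krylov \cite{KK}. It removes the oscillations by applying It\^o's
formula to a second primitive. One then extracts a limit point by tightness,
passes to the limit in a discontinuous coefficient, and appeals to weak
uniqueness.

The case of a drift that vanishes outside the interface goes back to Rosenkrantz
\cite{Ros} and Portenko; see \cite{BP} for its history and a proof by resolvents.
\end{remark}

Our proof takes the coupling from the first method and the use of It\^o's formula
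from the second. Neither ingredient is new, but each removes the costly part of
the other method. The coupling makes tightness and uniqueness unnecessary, and
the identity \eqref{e:ito} below replaces Trotter's theorem. That identity is
only one step in the standard proof of Trotter's theorem
\cite[Section~3.6]{KS}, which also needs higher moment bounds, Kolmogorov's
continuity criterion and a stochastic Fubini theorem. Apart from the basic
properties of $B_p$, we use only It\^o's formula, Doob's inequality and the
Dambis--Dubins--Schwarz theorem, and we obtain a rate of convergence along the
way.

The coupling is set up in Section~\ref{s:time}, and the theorem is proved in
Section~\ref{s:conv}. Section~\ref{s:skew} checks, directly from the definition,
the one fact about skew Brownian motion on which the coupling relies.

\section{Changing space and time}\label{s:time}

We treat the limit as the member $\eps = 0$ of the family. Write $X^0$ for
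$B_{C_\pm,p}$ started at $x_0$, and complete \eqref{e:sm} by
\[
s_0(x) = \kappa_\pm x\;,\qquad m_0(x) = \lambda_\pm x\;,\qquad
\text{for } \pm x \ge 0\;.
\]
Primes denote right derivatives. For all $\eps\ge0$, both $s_\eps'$ and $m_\eps'$
take values in $[L^{-1},L]$, where $L = \exp(2\|V\|_\infty)$. We can therefore
define $\psi_\eps\colon\R\to\R$ and $a_\eps\colon \R\to[L^{-2},L^2]$ by
\begin{equation}\label{e:psi}
s_\eps(\psi_\eps(w)) = s_\eps(x_\eps)+w\;,\qquad
a_\eps = (m_\eps\circ\psi_\eps)' = \frac{m_\eps'}{s_\eps'}\circ\psi_\eps\;.
\end{equation}
This section is devoted to the following case of the classical time change
representation \cite{IM}.

\begin{prop}\label{p:rep}
The processes $X^\eps$, $\eps \ge 0$, can be realised as functions of a single
standard Brownian motion $W$, in such a way that, for all $u\ge0$,
\begin{equation}\label{e:rep}
X^\eps(A_\eps(u)) = \psi_\eps(W(u))\;,\qquad\text{where}\quad
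A_\eps(u) = \int_0^u a_\eps(W(r))\,dr\;.
\end{equation}
\end{prop}

\begin{proof}
Since $A_\eps$ is an increasing homeomorphism of $[0,\infty)$, the relation
\eqref{e:rep} determines $X^\eps$ as a measurable function of $W$. It is thus
enough to find a suitable $W$ for each $\eps$ separately.

The process $M = s_\eps(X^\eps)-s_\eps(x_\eps)$ is a continuous martingale with
\begin{equation}\label{e:bracket}
\scal{M}_t = \int_0^t \frac{s_\eps'}{m_\eps'}(X^\eps(r))\,dr\;.
\end{equation}
For $\eps>0$ this is It\^o's formula, because
$\frac12 s_\eps''+\eps^{-1}b(\cdot/\eps)s_\eps' = 0$ and
$(s_\eps')^2 = s_\eps'/m_\eps'$. For $\eps = 0$ it is Lemma~\ref{l:skew} below.

By the Dambis--Dubins--Schwarz theorem \cite[Theorem~V.1.6]{RY}, a continuous
martingale with $M(0)=0$ and $\scal M_\infty = \infty$ can be written as
$M(t) = W(\scal M_t)$ for a standard Brownian motion $W$. For $u = \scal M_t$, we
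then have $\psi_\eps(W(u)) = X^\eps(t)$, and a change of variables gives
\[
A_\eps(u) = \int_0^t \frac{m_\eps'}{s_\eps'}(X^\eps(r))\,d\scal M_r = t\;.
\qedhere
\]
\end{proof}

\section{Convergence of the paths}\label{s:conv}

From now on the processes are coupled as in Proposition~\ref{p:rep}. The main
estimate says that $X^\eps$ is close to $X^0$ run with a slightly inaccurate
clock.

\begin{prop}\label{p:rate}
Let $\theta_\eps = A_0\circ A_\eps^{-1}$ and $\delta_\eps = \eps+|x_\eps-x_0|$.
There is a constant $K$, depending only on $b$, such that for all $\eps,T>0$,
\[
\sup_{t\ge0}\bigl|X^\eps(t)-X^0(\theta_\eps(t))\bigr| \le K\delta_\eps\;,\qquad
\E\sup_{t\le T}|\theta_\eps(t)-t| \le K\delta_\eps\sqrt T\;.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\omega$ be the modulus of continuity of $X^0$ on $[0,L^4T]$. Since
$\theta_\eps(t)\le L^4t$, the first bound gives
\[
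\sup_{t\le T}|X^\eps(t)-X^0(t)| \le
K\delta_\eps+\omega\Bigl(\sup_{t\le T}|\theta_\eps(t)-t|\Bigr)\;.
\]
The random function $\omega$ does not depend on $\eps$, and $\omega(0+)=0$. By
the second bound, the right hand side therefore tends to $0$ in probability,
which implies convergence in law.
\end{proof}

All the averaging takes place in the next lemma, which controls an integral of
$H'$ by the size of $H$. The device is the one used in \cite{KK,KKM}; a close
variant is \cite[Lemma~3.1]{PGS}.

\begin{lem}\label{l:ito}
Let $H\colon\R\to\R$ be bounded, Lipschitz, and $\CC^1$ except possibly at one
point. Then, for every $U>0$,
\[
\E\sup_{u\le U}\Bigl|\int_0^u H'(W(r))\,dr\Bigr| \le 8\|H\|_\infty\sqrt U\;.
\]
\end{lem}

\begin{proof}
It\^o's formula for a primitive of $H$ reads
\begin{equation}\label{e:ito}
\frac12\int_0^u H'(W(r))\,dr = \int_0^{W(u)}H(w)\,dw-\int_0^u H(W(r))\,dW(r)\;.
\end{equation}
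To allow for the exceptional point, apply it to mollifications of $H$ and pass to
the limit. These converge uniformly, their derivatives converge boundedly away
from that point, and $W$ spends zero time there.

The first term on the right of \eqref{e:ito} is at most $\|H\|_\infty|W(u)|$ in
absolute value, and the second is a martingale with bracket at most
$\|H\|_\infty^2u$. By Doob's $L^2$ inequality, the supremum over $[0,U]$ of the
absolute value of each has $L^2$ norm at most $2\|H\|_\infty\sqrt U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rate}]
By the definition of $\kappa_\pm$ and $\lambda_\pm$, the continuous functions
$s_1-s_0$ and $m_1-m_0$ have period $1$ on $(-\infty,-\eta]$ and on
$[\eta,\infty)$. They are therefore bounded, by $D$ say. Since
$(s_\eps-s_0)(x) = \eps(s_1-s_0)(x/\eps)$, and likewise for $m_\eps$,
\begin{equation}\label{e:close}
\|s_\eps-s_0\|_\infty \le D\eps\;,\qquad \|m_\eps-m_0\|_\infty\le D\eps\;.
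\end{equation}
Combining this with \eqref{e:psi}, we get
\[
L^{-1}|\psi_\eps-\psi_0| \le |s_0\circ\psi_\eps-s_0\circ\psi_0|
\le D\eps+|s_\eps(x_\eps)-s_0(x_0)| \le (2D+L)\,\delta_\eps\;.
\]
This is the first bound, because for $t = A_\eps(u)$ the relation \eqref{e:rep}
gives
\[
X^\eps(t)-X^0(\theta_\eps(t)) = (\psi_\eps-\psi_0)(W(u))\;.
\]
For the same $t$ and $u$, we have
\[
t-\theta_\eps(t) = A_\eps(u)-A_0(u) = \int_0^u H'(W(r))\,dr\;,\qquad
H = m_\eps\circ\psi_\eps-m_0\circ\psi_0\;.
\]
The function $H$ is Lipschitz and smooth away from $-s_0(x_0)$, and
$\|H\|_\infty \le D\eps+L\|\psi_\eps-\psi_0\|_\infty$ is at most a constant times
$\delta_\eps$. Since $t\le T$ implies $u\le L^2T$, the second bound is
Lemma~\ref{l:ito} with $U = L^2T$.
\end{proof}

\section{The martingale of the limiting process}\label{s:skew}

It remains to verify \eqref{e:bracket} for $\eps=0$, and this is where the values
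\eqref{e:const} enter. The statement is classical \cite{HS,Lej}. We include a
proof to show that local times are not needed here either. It uses only the
following part of the description of $B_p$ (see \cite[Section~4.2]{IM} or
\cite{Lej}). It is a continuous strong Markov process that moves as a Brownian
motion until the time $\tau$ at which it hits $0$. When it starts from $0$, the
variable $|B_p(t)|$ has the law of $|B(t)|$, and the sign of $B_p(t)$ is
independent of it and positive with probability $p$.

\begin{lem}\label{l:skew}
The process $M = s_0(X^0)-s_0(x_0)$ is a continuous martingale with bracket
$\int_0^t (s_0'/m_0')(X^0(r))\,dr$.
\end{lem}

\begin{proof}
Set $\sigma_\pm = \kappa_\pm C_\pm = 1/(\lambda_\pm C_\pm)$. By \eqref{e:const},
\[
\sigma_\pm^2 = \kappa_\pm/\lambda_\pm\;,\qquad p\,\sigma_+ = (1-p)\,\sigma_-\;.
\]
Let $\sigma(z)$ equal $\sigma_+$ for $z\ge0$ and $\sigma_-$ for $z<0$, and let
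$h(z) = \sigma(z)z$. Then $s_0(X^0) = h(B_p)$ and
$(s_0'/m_0')(X^0) = \sigma(B_p)^2$. It is therefore enough to show that the two
additive functionals
\begin{align*}
M(t) &= h(B_p(t))-h(B_p(0))\;,\\
N(t) &= h(B_p(t))^2-h(B_p(0))^2-\int_0^t\sigma(B_p(r))^2\,dr
\end{align*}
are martingales. By the Markov property, this holds as soon as they are
integrable with mean zero for every $t$ and every starting point $z$. For $z=0$,
\begin{align*}
\E_0 M(t) &= \bigl(p\,\sigma_+-(1-p)\,\sigma_-\bigr)\,\E|B(t)| = 0\;,\\
\E_0 N(t) &= \bigl(p\,\sigma_+^2+(1-p)\,\sigma_-^2\bigr)\bigl(\E B(t)^2-t\bigr)
= 0\;.
\end{align*}
For $z\neq0$ and $t\le\tau$, we have $M(t) = \sigma(z)(B_p(t)-z)$ and
$N(t) = \sigma(z)^2(B_p(t)^2-z^2-t)$. Optional stopping for Brownian motion shows
that both are integrable with mean zero at time $t\wedge\tau$. So are their
increments from $t\wedge\tau$ to $t$, by the strong Markov property and the case
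$z=0$.
\end{proof}

\end{document}
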